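\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Ec{\mathcal{E}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Tc{\mathcal{T}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}

\title{Constant payoff in zero-sum dynamic games\\ under uniform convergence of the values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the constant payoff conjecture of Sorin, Venel and Vigeral for general zero-sum dynamic games. If the $n$-stage values converge uniformly, there are nearly optimal strategies under which the expected average payoff is close to the limit value on every fraction of the game. One of the two strategies can be any nearly optimal strategy. The proof multiplies the stage weights by factors in a narrow band, as Bouchard, Deng and Tan \cite{BDT} do with prices, and eliminates these factors by the minimax theorem. When the state is observed, drawing the factors at random gives Markov strategies and a pathwise version of the property.
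\end{abstract}

\section{Introduction}

The values $v_n$ of a zero-sum dynamic game with $n$ stages are known to converge in many models, starting with finite stochastic games \cite{BK} and repeated games with incomplete information \cite{MZ}; see the monograph \cite{MSZ}. Much less is known about how this value is earned over time. For one player, Sorin, Venel and Vigeral \cite{SVV} showed that, if $v_n$ converges to $v$ uniformly in the initial state, then every nearly optimal play collects its payoff at the constant rate $v$.

With two players, they observed that some pairs of optimal strategies fail to do so. They conjectured that a suitable pair exists in every \emph{regular} game, that is, whenever $v_n\to v$ uniformly. More precisely, for every $\eps>0$, every large enough $n$ and every initial state $z$, there should be $\eps$-optimal strategies $\sigma,\tau$ in the $n$-stage game whose stage payoffs $g_m$ satisfy
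\begin{equation}\label{eq:conj}
\Big|\E_{z,\sigma,\tau}\Big[\frac1n\sum_{m\le tn}g_m\Big]-t\,v(z)\Big|\le \eps\qquad\text{for all }t\in[0,1].
\end{equation}

This has been proved for particular classes. Sorin and Vigeral \cite{SV} treated discounted absorbing games with compact action sets. Catoni, Oliu-Barton and Ziliotto \cite{COZ} settled the discounted problem for finite stochastic games, where optimal stationary strategies have the property. Oliu-Barton \cite{OB} allowed more general stage weights in absorbing games and in a class of smooth stochastic games. The closest result to ours is that of Ragel and Ziliotto \cite{RZ}, who obtained \eqref{eq:conj} for finite stochastic games with a finite horizon.

These works use either the absorbing structure or the algebraic structure that comes with finitely many observed states and actions. Neither is available in a general regular game. The difficulty is that the timing of the payoffs is a derivative of the value with respect to the stage weights, and convergence of the values does not give convergence of their derivatives.

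We prove the conjecture for all regular games that obey the dynamic programming principle. States and actions may be infinite in number, and the players may receive private signals. Moreover, \emph{every} nearly optimal strategy of one player can be completed into a pair satisfying \eqref{eq:conj}, with an explicit error (Theorem \ref{thm:main}). The same holds for discounted payoffs, and in finite stochastic games for all nonincreasing stage weights (Theorem \ref{thm:eval}). To our knowledge, the freedom to prescribe one strategy in the $n$-stage game and the result on nonincreasing weights are new even for finite stochastic games. When the state is observed, we also construct Markov strategies for which the realized payoffs, and not only their expectations, follow the limit value (Theorem \ref{thm:markov}).

Our method comes from the work of Bouchard, Deng and Tan \cite{BDT} on super-replication. They represent proportional transaction costs by multiplying the prices by auxiliary variables $\theta$ that range over a band. A minimax argument then shows that the hedger does not need to know $\theta$. We multiply the weights of the stages in the same way. Regularity implies that Player 2 can hold the payoff down to $v$ in each of the resulting fictitious games. Against a given strategy of Player 1, the minimax theorem provides one reply that does so for all $\theta$ at once. In effect, this reply charges Player 1 a proportional cost on any payoff that is moved from one period to another. An optimal strategy cannot lose this cost, so almost no payoff is moved. As the band is narrow, the reply is itself nearly optimal.

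Two other ingredients have a history. The stability of the limit value under piecewise constant weights belongs to the Tauberian theory of Ziliotto \cite{Z18}; we prove the quantitative form that we need. The Markov construction differentiates the value of a game, an idea that goes back to Mills \cite{Mills} and is related to the constant payoff property in \cite{COZ}.

Section \ref{sec:rand} presents the model and the fictitious games. Section \ref{sec:main} states and proves the three theorems, and closes with two examples that delimit them.

\medskip
\noindent{\bf Notations.} We let $\N=\{1,2,\dots\}$. The Borel probability measures on a compact metric space $I$ form the set $\Delta(I)$, with the weak topology. The supremum norm of a function or a sequence is $\|\cdot\|$, and $|\cdot|$ is the $\ell^1$ norm. An \emph{evaluation} is a nonnegative summable sequence $\pi=(\pi_m)_{m\in\N}$. It is \emph{normalized} if $|\pi|=1$. It \emph{has $k$ steps} if it consists of $k$ finite constant words followed by zeros. We write $(a,\pi)$ for the number or finite word $a$ followed by $\pi$, and $\1_n$ for $n$ ones followed by zeros.

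\section{A randomization approach for zero-sum dynamic games}\label{sec:rand}

We begin with an abstract description that covers the usual models. We then introduce the fictitious games and estimate their values.

\subsection{The dynamic game}

Let $Z$ be a set of initial states, and let $\Sigma$ and $\Tc$ be the convex sets of mixed strategies of Players 1 and 2. The expected payoff of stage $m$ is a number $\gamma_m(z,\sigma,\tau)\in[0,1]$, affine in $\sigma$ and in $\tau$. Given an evaluation $\pi$, Player 1 maximizes and Player 2 minimizes
$$\pi\cdot\gamma(z,\sigma,\tau):=\sum_{m}\pi_m\gamma_m(z,\sigma,\tau).$$
The following is our only standing hypothesis.

\begin{Assumption}\label{ass}
{\rm (i)} For every finitely supported evaluation $\pi$ and every $z\in Z$, this game has a value $V[\pi](z)$.

\noindent{\rm (ii)} For all $a\ge0$ and all finitely supported evaluations $\pi,\pi'$,
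$$\big\|V[(a,\pi)]-V[(a,\pi')]\big\|\le\big\|V[\pi]-V[\pi']\big\|.$$
\end{Assumption}

By truncation, the value exists for every evaluation. It is positively homogeneous in $\pi$, and
\begin{equation}\label{eq:lip}
\|V[\pi]-V[\pi']\|\le|\pi-\pi'|.
\end{equation}
We set $V_0:=0$, $V_n:=V[\1_n]$ and $v_n:=V_n/n$. A strategy is \emph{$\eps$-optimal} for $\pi$ at $z$ if it guarantees $V[\pi](z)$ up to $\eps|\pi|$ against every strategy of the opponent.

Condition (ii) is a weak form of the dynamic programming principle. In the next two examples, $\Sigma$ and $\Tc$ consist of the finite lotteries over behavior strategies. By perfect recall, each such lottery is equivalent to a behavior strategy.

\begin{Example}[Stochastic games]\label{ex:stoch}
Let $Z$ be a standard Borel space and $I,J$ be compact metric action sets. Let $g:Z\times I\times J\to[0,1]$ be Borel and $\rho(dz'|z,i,j)$ be a Borel transition kernel. Suppose that $g(z,i,j)$ and $\rho f(z,i,j):=\int f(z')\rho(dz'|z,i,j)$ are continuous in $(i,j)$, for each $z$ and each bounded Borel $f$. States $z_m$ and actions $(i_m,j_m)$ are observed, and $g_m:=g(z_m,i_m,j_m)$. Backward induction gives
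$$V[(a,\pi)](z)={\rm val}\,\big(a\,g(z,\cdot,\cdot)+\rho V[\pi](z,\cdot,\cdot)\big),$$
where ${\rm val}$ is the value in mixed actions; see \cite[Chapter VII]{MSZ}. Hence Assumption \ref{ass} holds.
\end{Example}

\begin{Example}[Games with signals]\label{ex:signals}
Consider a game with a finite set $\Omega$ of hidden states and finite sets of actions and private signals. An initial condition $z$ is a finitely supported law on $\Omega\times\N\times\N$, whose last two coordinates are the information of the two players. Finite horizon games are finite, so they have a value.

Let $x,y$ be first-stage rules, mapping information to mixed actions. Let $z^{x,y}$ be the law of the state and of the players' information after that stage, the information being again coded by integers. On any set $Z$ that is stable under the maps $z\mapsto z^{x,y}$, one has the classical formula
$$V[(a,\pi)](z)=\sup_x\inf_y\big\{a\,\gamma_1(z,x,y)+V[\pi](z^{x,y})\big\}.$$
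Indeed, for fixed $x$, the minimax theorem shows that the infimum is the value of the finite game in which Player 1 must start with $x$. Hence Assumption \ref{ass} holds. When the game has a recursive formula on a simplex of beliefs, one can take that simplex for $Z$ instead.
\end{Example}

Fix a function $v:Z\to[0,1]$, and measure its distance to the values by
\begin{equation}\label{eq:delta}
e(s):=1+\max_{0\le m\le s}\|V_m-mv\|,\qquad \delta_n:=\frac{e(3n)}{n}.
\end{equation}

\begin{Definition}
The game is \emph{regular}, with limit value $v$, if $\|v_n-v\|\to0$.
\end{Definition}

Regularity is equivalent to $e(s)=o(s)$, and so to $\delta_n\to0$. Note that $\delta_n\ge1/n$.

\subsection{The randomization approach}

Fix $z\in Z$, an evaluation $\pi$, a number $r\in(0,1/2]$ and a partition of $\N$ into consecutive intervals $B_1,\dots,B_k$, some of which may be empty. We call them \emph{blocks}. To each
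$$\theta\in\Lambda:=[1-r,1+r]^k$$
we attach the \emph{fictitious evaluation} $\theta\pi$, equal to $\theta_p\pi_m$ for $m\in B_p$. The excess payoffs of the blocks form a vector $X(\sigma,\tau)\in\R^k$,
$$X_p(\sigma,\tau):=\sum_{m\in B_p}\pi_m\big(\gamma_m(z,\sigma,\tau)-v(z)\big).$$
Thus $|X|\le|\pi|$ and $\theta\cdot X=(\theta\pi)\cdot\gamma-|\theta\pi|\,v(z)$. The link with transaction costs is the identity
\begin{equation}\label{eq:cost}
\max_{\theta\in\Lambda}\ \theta\cdot x=\sum_{p=1}^kx_p+r|x|,\qquad x\in\R^k.
\end{equation}
Its right-hand side is the cost of acquiring the position $x$ in $k$ assets with bid price $1-r$ and ask price $1+r$.

\begin{Proposition}\label{prop:key}
Let $d$ be such that
$$\sup_{\theta\in\Lambda}\big\{V[\theta\pi](z)-|\theta\pi|\,v(z)\big\}<d.$$
Then, for every $\sigma\in\Sigma$, there is $\tau\in\Tc$ such that
\begin{align}
\sum_pX_p(\sigma,\tau)+r\,|X(\sigma,\tau)|&\le d,\label{eq:key1}\\
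\sum_pX_p(\sigma',\tau)&\le d+r|\pi|\qquad\text{for all }\sigma'\in\Sigma.\label{eq:key2}
\end{align}
\end{Proposition}

\begin{proof}
(i) Choose $d'$ strictly between the supremum and $d$. For each $\theta\in\Lambda$, Player 2 has a strategy $\tau_\theta$ such that
\begin{equation}\label{eq:tautheta}
\theta\cdot X(\sigma',\tau_\theta)\le d'\qquad\text{for all }\sigma'\in\Sigma.
\end{equation}
Since $\sum_pX_p\le\theta\cdot X+r|\pi|$, each $\tau_\theta$ satisfies \eqref{eq:key2}. So does every element of the convex hull $\Tc_0$ of these strategies.

(ii) Fix $\sigma$. The set $C:=\{X(\sigma,\tau):\tau\in\Tc_0\}$ is bounded and convex in $\R^k$. The minimax theorem on the compact convex sets $\overline C$ and $\Lambda$, together with \eqref{eq:tautheta}, gives
$$\inf_{x\in C}\max_{\theta\in\Lambda}\theta\cdot x=\max_{\theta\in\Lambda}\inf_{x\in C}\theta\cdot x\le d'<d.$$
By \eqref{eq:cost}, some $\tau\in\Tc_0$ satisfies \eqref{eq:key1}.
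\end{proof}

\begin{Remark}
The strategy $\tau$ privately draws one of finitely many $\theta$ and then plays nearly optimally for $\theta\pi$. Only the law of $\theta$ depends on $\sigma$. The players share no random device.
\end{Remark}

\subsection{The values of the fictitious games}

To apply Proposition \ref{prop:key}, we need bounds on
$$D(\pi):=\big\|V[\pi]-|\pi|v\big\|.$$
By \eqref{eq:lip}, $D$ is $2$-Lipschitz for the $\ell^1$ norm.

\begin{Lemma}\label{lem:steps}
{\rm (i)} If $\pi$ has $k$ steps, with heights $a_1,\dots,a_k>0$, then
$$D(\pi)\le2\sum_{p=1}^ka_p\,e(|\pi|/a_p).$$
{\rm (ii)} If the game is regular, then for each $\alpha>0$ there is $C_\alpha$ such that
$$D(\pi)\le 2k\big(\alpha|\pi|+C_\alpha\|\pi\|\big)$$
for all $k$ and all evaluations $\pi$ with $k$ steps.
\end{Lemma}

\begin{proof}
(i) Let the first step have height $a$ and length $\ell$, and let $\pi'$ be the rest of $\pi$. We replace $\pi'$ by a flat evaluation of height $a$ and almost the same mass. Set $m:=\lfloor|\pi'|/a\rfloor$, so that $\ell+m=\lfloor|\pi|/a\rfloor$. By \eqref{eq:delta},
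$$\big\|aV_m-|\pi'|v\big\|\le a\,e(|\pi|/a),\qquad\big\|aV_{\ell+m}-|\pi|v\big\|\le a\,e(|\pi|/a).$$
Applying Assumption \ref{ass}(ii) $\ell$ times gives $\|V[\pi]-aV_{\ell+m}\|\le\|V[\pi']-aV_m\|$. Hence
$$D(\pi)\le D(\pi')+2a\,e(|\pi|/a).$$
As $e$ is nondecreasing and $D(0)=0$, the claim follows by induction on $k$.

(ii) There is $C_\alpha$ such that $e(s)\le\alpha s+C_\alpha$ for all $s\ge 0$. Insert this in (i). Steps of height zero are covered by the continuity of $D$.
\end{proof}

\begin{Lemma}\label{lem:mono}
Suppose that $D(\pi)\to0$ as $\|\pi\|\to0$ among normalized nonincreasing evaluations. Then, for each $\alpha>0$, there is $C_\alpha$ such that
$$D(\theta\pi)\le2k\big(\alpha|\theta\pi|+C_\alpha\|\theta\pi\|\big)$$
for every nonincreasing $\pi$, every partition into $k$ blocks and every $\theta\in\Lambda$.
\end{Lemma}

\begin{proof}
By homogeneity and the bound $D(\nu)\le|\nu|$, there is $C_\alpha$ such that $D(\nu)\le\alpha|\nu|+C_\alpha\|\nu\|$ for all nonincreasing evaluations $\nu$. By continuity, we may assume that $\pi$ has finite support. Then $\theta\pi$ consists of at most $k$ positive nonincreasing words, followed by zeros. Set $\beta:=\alpha|\theta\pi|+C_\alpha\|\theta\pi\|$.

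Let $a$ be one of these words and $\pi'$ the part of $\theta\pi$ that follows it. Choose a one-step evaluation $\nu$ with $|\nu|=|\pi'|$ and height at most the last entry of $a$. Both $\nu$ and $(a,\nu)$ are nonincreasing. Assumption \ref{ass}(ii) yields
$$D((a,\pi'))\le\|V[\pi']-V[\nu]\|+D((a,\nu))\le D(\pi')+2\beta.$$
We conclude by backward induction over the words.
\end{proof}

\section{A general constant payoff result}\label{sec:main}

We can now state the main result. Recall that $\delta_n$ is defined in \eqref{eq:delta}.

\begin{Theorem}\label{thm:main}
Let $n\in\N$, $z\in Z$, $\eta\ge0$ and $r:=\delta_n^{1/3}+\eta^{1/2}$. For every $\eta$-optimal strategy $\sigma$ of Player 1 in the $n$-stage game at $z$, Player 2 has a $4r$-optimal strategy $\tau$ in that game such that
$$\max_{m\le n}\Big|\frac1n\sum_{l=1}^m\gamma_l(z,\sigma,\tau)-\frac mn\,v(z)\Big|\le8r.$$
The same holds with the players exchanged. In particular, the conjecture \eqref{eq:conj} is true in every regular game.
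\end{Theorem}

\begin{Remark}
(i) Taking $t=1$ in \eqref{eq:conj} shows that regularity is also necessary.

(ii) The theorem applies to repeated games with incomplete information on both sides \cite{MZ}, Markov chain games with one informed player \cite{Renault}, absorbing games with incomplete information on both sides \cite{Z21}, standard gambling games with a strongly acyclic house \cite{LR}, and hidden stochastic games with a Doeblin condition \cite{CLSZ}. In each case the cited paper gives convergence of $v_n$, which is uniform by equicontinuity.

(iii) The estimate holds for any function $v$. With $v:=v_n$, it also covers games whose values do not converge but vary slowly, in the sense that $\max_{m\le3n}\frac mn\|v_m-v_n\|\to0$.
\end{Remark}

We next consider other evaluations. Let $\Ec$ be a family of normalized evaluations.

\begin{Definition}
The \emph{constant payoff property holds along $\Ec$} if, for every $\eps>0$, there is $\eta\in(0,\eps]$ with the following property. For every $\pi\in\Ec$ with $\|\pi\|\le\eta$, every $z\in Z$ and every $\eta$-optimal strategy of either player, the opponent has an $\eps$-optimal strategy such that the resulting pair $(\sigma,\tau)$ satisfies
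$$\sup_m\Big|\sum_{l=1}^m\pi_l\big(\gamma_l(z,\sigma,\tau)-v(z)\big)\Big|\le\eps.$$
\end{Definition}

\begin{Theorem}\label{thm:eval}
{\rm (i)} In a regular game, the constant payoff property holds along the discounted evaluations $\pi_m=\lambda(1-\lambda)^{m-1}$, $\lambda\in(0,1)$.

\noindent{\rm (ii)} Let $\Ec$ be the family of all normalized evaluations, or of all nonincreasing ones. The property holds along $\Ec$ if and only if $\|V[\pi]-v\|\to0$ as $\|\pi\|\to0$ in $\Ec$.

\noindent{\rm (iii)} In a stochastic game with finitely many states and actions, the property holds along the nonincreasing evaluations, $v$ being the limit value.
\end{Theorem}

The strategy built in Theorem \ref{thm:main} remembers a private lottery. When the state is observed, this memory can be removed by choosing both strategies together. A strategy is \emph{Markov} if its mixed action is a Borel function of the stage and the current state.

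\begin{Theorem}\label{thm:markov}
Consider a regular stochastic game as in Example \ref{ex:stoch}, a probability measure $\mu$ on $Z$, and $n\in\N$. There are Markov strategies $\sigma,\tau$ that are $10\,\delta_n^{1/4}$-optimal in the $n$-stage game at every initial state, and such that
$$\int_Z\Big\{\max_{m\le n}\Big|\E_{z,\sigma,\tau}\sum_{l=1}^m\big(g_l-v(z)\big)\Big|+\E_{z,\sigma,\tau}\max_{m\le n}\Big|\sum_{l=1}^m\big(g_l-v(z_l)\big)\Big|\Big\}\,\mu(dz)\le100\,n\,\delta_n^{1/4}.$$
\end{Theorem}

\begin{Remark}
If $Z$ is finite, take $\mu$ uniform. One Markov pair then satisfies \eqref{eq:conj} at all initial states. This extends the result of \cite{RZ} to regular games with compact action sets, and adds the pathwise estimate. We do not obtain stationary strategies. The theorem of \cite{COZ} on exactly optimal stationary strategies in finite discounted games is therefore not contained in ours.
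\end{Remark}

\subsection{Proof of Theorem \ref{thm:main}}

The statement is trivial if $r>1/2$, so let $r\le1/2$. Set $\delta:=\delta_n$ and $k:=\lceil1/r\rceil$. Then $k\le n$, because $r\ge n^{-1/3}$. Since $k\le3/(2r)$ and $\delta\le r^3$, we have
\begin{equation}\label{eq:param}
(3k+2)\delta\le6r^2,\qquad \eta\le r^2.
\end{equation}
Take $\pi=\1_n$ and divide $\{1,\dots,n\}$ into $k$ nonempty blocks of length at most $\lceil n/k\rceil$. The later stages carry no weight and are added to the last block.

(i) For $\theta\in\Lambda$, the evaluation $\theta\pi$ has $k$ steps with heights in $[1/2,3/2]$, and $|\theta\pi|\le3n/2$. Lemma \ref{lem:steps}(i) gives $D(\theta\pi)\le3k\,e(3n)=3k\delta n$. Let $\tau$ be the strategy given by Proposition \ref{prop:key} for $\sigma$ and $d:=(3k+1)\delta n$.

(ii) By \eqref{eq:key2} and $\|v_n-v\|\le\delta$, every $\sigma'\in\Sigma$ satisfies
$$\frac1n\sum_{m=1}^n\gamma_m(z,\sigma',\tau)\le v_n(z)+(3k+2)\delta+r\le v_n(z)+4r.$$
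Thus $\tau$ is $4r$-optimal.

(iii) Since $\sigma$ is $\eta$-optimal, $\sum_pX_p(\sigma,\tau)\ge-(\delta+\eta)n$. Combining this with \eqref{eq:key1} and \eqref{eq:param}, we get
$$|X(\sigma,\tau)|\le\frac{(3k+2)\delta+\eta}{r}\,n\le7rn.$$
An initial segment of $\{1,\dots,n\}$ consists of whole blocks and of at most $n/k\le rn$ further stages. This gives the bound $8r$.

To exchange the players, replace $\gamma_m$ by $1-\gamma_m$ and $v$ by $1-v$. This preserves Assumption \ref{ass} and $\delta_n$. Finally, in a regular game, take $\eta=1/n$. An $\eta$-optimal strategy exists, $r\to0$ independently of $z$, and \eqref{eq:conj} follows. \qed

\subsection{Proof of Theorem \ref{thm:eval}}

Fix $\eps\in(0,1)$, $r:=\eps/2$ and $k:=\lceil3/\eps\rceil$. Given a normalized $\pi$, let
$$B_p:=\Big\{m:\ \frac{p-1}{k}\le\sum_{l<m}\pi_l<\frac pk\Big\}\quad\text{for }p<k,$$
and let $B_k$ contain the remaining stages. Each block has mass at most $1/k+\|\pi\|$. We claim that it is enough to prove
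\begin{equation}\label{eq:stable}
d(\pi):=\sup_{\theta\in\Lambda}D(\theta\pi)\longrightarrow0\qquad\text{as }\|\pi\|\to0\text{ in }\Ec.
\end{equation}
Indeed, let $\|\pi\|\le\eta$, let $\sigma$ be $\eta$-optimal, and apply Proposition \ref{prop:key} with $d:=d(\pi)+\eta$. As $D(\pi)\le d(\pi)$, the strategy $\tau$ is $(2d+r)$-optimal by \eqref{eq:key2}. Moreover $\sum_pX_p(\sigma,\tau)\ge-d$, so that $|X(\sigma,\tau)|\le2d/r$ by \eqref{eq:key1}. All partial sums of the excess payoffs are then at most $2d/r+1/k+\eta$ in absolute value. By \eqref{eq:stable}, both errors are at most $\eps$ for $\eta$ small. The other player is treated symmetrically.

(i) Let $\pi$ be $\lambda$-discounted and $\alpha\in(0,1)$. Cut $\N$ into intervals of length $L:=\lceil\alpha/\lambda\rceil$. On each of the first $N:=\lceil\alpha^{-1}\log(1/\alpha)\rceil$ intervals, replace $\pi$ by its smallest entry there, and set the later entries to zero. The result $\pi'\le\pi$ has $N$ steps, and
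$$|\pi-\pi'|\le\lambda(L-1)+(1-\lambda)^{NL}\le2\alpha.$$
The evaluation $\theta\pi'$ has at most $N+k$ steps, a number that does not depend on $\lambda$. By Lemma \ref{lem:steps}(ii), $D(\theta\pi')\to0$ as $\lambda\to0$, uniformly in $\theta$. Hence $\limsup_{\lambda\to0}d(\pi)\le6\alpha$, which proves \eqref{eq:stable}.

(ii) The condition is necessary, since the total payoff of the pair is within $\eps$ of both $v(z)$ and $V[\pi](z)$. Conversely, it implies \eqref{eq:stable}. For the family of all evaluations this follows from homogeneity, and for the nonincreasing ones from Lemma \ref{lem:mono}.

(iii) By the theorem of Mertens and Neyman \cite{MN}, for each $\alpha>0$ there are $\sigma$ and $N$ such that $\sum_{m\le n}\gamma_m(z,\sigma,\tau)\ge n(v(z)-\alpha)-N$ for all $n$, $z$ and $\tau$. Multiply by $\pi_n-\pi_{n+1}\ge0$ and sum over $n$. This gives $V[\pi]\ge v-\alpha-N\pi_1$ for every normalized nonincreasing $\pi$. The upper bound is symmetric, so (ii) applies. \qed

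\subsection{Proof of Theorem \ref{thm:markov}}

The factors $\theta_p$ will now multiply the number of remaining stages. They will be independent from block to block, and both players will use the same ones. We show that a typical realization gives the required pair. Throughout the proof, $n$ is fixed and $e:=e(3n)=n\delta_n$. The function $v$ is Borel, as the limit of $v_n$.

\subsubsection{A differentiable value}

Let $(\varphi_s)_{s\in\N}$ be dense in the unit ball of $C(I)$, and set $R(x):=\sum_s2^{-s}(\int\varphi_s\,dx)^2$. Then $R:\Delta(I)\to[0,1]$ is continuous and strictly convex. Define $R'$ on $\Delta(J)$ in the same way. For $A\in C(I\times J)$, extended bilinearly to mixed actions, set
$$u(A):=\max_{x\in\Delta(I)}\min_{y\in\Delta(J)}\Big\{A(x,y)-\frac{R(x)}n+\frac{R'(y)}n\Big\}.$$
By the minimax theorem and strict convexity, this game has a unique saddle point $(x_A,y_A)$. By uniqueness and compactness, it depends continuously on $A$. We have $|u(A)-{\rm val}\,A|\le1/n$, and the saddle point inequalities give
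\begin{gather}
A(x,y_A)-\tfrac1n\le u(A)\le A(x_A,y)+\tfrac1n\quad\text{for all }x,y,\label{eq:almost}\\
(A'-A)(x_A,y_{A'})\le u(A')-u(A)\le(A'-A)(x_{A'},y_A).\label{eq:sandwich}
\end{gather}

For $c\in[0,2n]$, define recursively
$$F_0^c:=cv,\qquad A^c_\ell(z):=g(z,\cdot,\cdot)+\rho F^c_{\ell-1}(z,\cdot,\cdot),\qquad F^c_\ell(z):=u(A_\ell^c(z)).$$
The \emph{$(\ell,c)$-pair} is the Markov pair for $\ell$ stages that plays the saddle point of $A^c_{\ell-m+1}(z_m)$ at stage $m$. By induction, $(c,z)\mapsto A_\ell^c(z)$ is Borel with values in the separable space $C(I\times J)$. Hence $F^c_\ell(z)$ and these mixed actions are Borel in $(c,z)$.

\begin{Lemma}\label{lem:smooth}
Let $0\le \ell\le n$ and $c\in[0,2n]$.

\noindent{\rm (i)} $\|F_\ell^c-(c+\ell)v\|\le3e$.

\noindent{\rm (ii)} If Player 1 follows the $(\ell,c)$-pair, then, whatever Player 2 does,
$$\E_z\Big[\sum_{m=1}^sg_m+F^c_{\ell-s}(z_{s+1})\Big]\ge F_\ell^c(z)-1\qquad\text{for }0\le s\le\ell.$$
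If Player 2 follows it, the expectation is at most $F^c_\ell(z)+1$.

\noindent{\rm (iii)} The map $c\mapsto F^c_\ell(z)$ is $1$-Lipschitz and differentiable. Its derivative is the expectation of $v(z_{\ell+1})$ under the $(\ell,c)$-pair started at $z$.
\end{Lemma}

\begin{proof}
(i) Let $m:=\lfloor c\rfloor$. We have $\|F_0^c-V_m\|\le e$. Since ${\rm val}$ is nonexpansive and $|u-{\rm val}|\le1/n$, it follows that $\|F^c_\ell-V_{m+\ell}\|\le e+1$. Finally $\|V_{m+\ell}-(c+\ell)v\|\le e$, and $e\ge1$.

(ii) Sum \eqref{eq:almost} over the stages.

(iii) The Lipschitz bound holds because $u$ is nonexpansive. We prove the formula by induction, the case $\ell=0$ being clear. Let $c_s\to c$ with $c_s\ne c$. The functions
$$f_s:=\frac{F^{c_s}_{\ell-1}-F^c_{\ell-1}}{c_s-c}-\partial_cF^c_{\ell-1}$$
are uniformly bounded and tend to zero pointwise. For fixed $z$, the continuous functions $\rho(\sup_{s'\ge s}|f_{s'}|)(z,\cdot,\cdot)$ decrease to zero, hence converge uniformly by Dini's theorem. Thus $c\mapsto A^c_\ell(z)$ is differentiable in $C(I\times J)$, with derivative $\rho(\partial_cF^c_{\ell-1})(z,\cdot,\cdot)$. By \eqref{eq:sandwich} and the continuity of the saddle point, $\partial_cF^c_\ell(z)$ exists and equals this derivative evaluated at the saddle point of $A^c_\ell(z)$. This is the asserted formula.
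\end{proof}

\subsubsection{Randomization of the horizon}

Set $r:=\delta_n^{1/4}$. We may assume that $r\le1$. Let $k:=\lceil r^{-2}\rceil\le n$. Choose $0=t_0<\dots<t_k=n$ such that the blocks $B_p:=\{t_{p-1}+1,\dots,t_p\}$ have lengths $\ell_p\le2n/k$. Then
\begin{equation}\label{eq:param2}
\ell_p\le2r^2n,\qquad e=r^4n,\qquad ke\le2r^2n.
\end{equation}
Let $c_p:=n-t_p$ be the number of stages after $B_p$. For $\theta\in[1,1+r]^k$, let $(\sigma^\theta,\tau^\theta)$ be the Markov pair that plays the $(\ell_p,\theta_pc_p)$-pair during $B_p$.

Denote by $\zeta_p:=z_{t_{p-1}+1}$ the state and by $\Hc_p$ the history at the start of $B_p$, with $\zeta_{k+1}:=z_{n+1}$. Under any given pair of strategies, set
$$G_p:=\E\Big[\sum_{m\in B_p}g_m\,\Big|\,\Hc_p\Big]-\ell_pv(\zeta_p),\qquad H_p:=\E\big[v(\zeta_{p+1})\,|\,\Hc_p\big]-v(\zeta_p).$$
Then $|G_p|\le\ell_p$, and summation by parts gives
\begin{equation}\label{eq:parts}
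\E_z\sum_{m=1}^{t_q}\big(g_m-v(z)\big)=\E_z\sum_{p=1}^q\big(G_p+(c_p-c_q)H_p\big),\qquad q\le k.
\end{equation}

(i) \emph{Each $\theta$ gives nearly optimal strategies.} Suppose that Player 1 uses $\sigma^\theta$. Lemma \ref{lem:smooth}(i)--(ii) gives $G_p+\theta_pc_pH_p\ge-4e$. Therefore
$$G_p+c_pH_p=\theta_p^{-1}(G_p+\theta_pc_pH_p)+(1-\theta_p^{-1})G_p\ge-4e-r\ell_p.$$
By \eqref{eq:parts} with $q=k$ and \eqref{eq:param2}, the total expected payoff is at least
$$nv(z)-4ke-rn\ge V_n(z)-10rn.$$
The argument for $\tau^\theta$ is symmetric. From now on both players use $(\sigma^\theta,\tau^\theta)$, so that
\begin{equation}\label{eq:twosided}
|G_p+c_pH_p|\le4e+r\ell_p.
\end{equation}

(ii) \emph{Averaging over $\theta$.} Under this pair, $G_p$ and $H_p$ are Borel functions of $(\theta_p,\zeta_p)$. By Lemma \ref{lem:smooth}(iii),
$$c_pH_p(s,\zeta)=\frac{\partial}{\partial s}\Big\{F^{sc_p}_{\ell_p}(\zeta)-(sc_p+\ell_p)v(\zeta)\Big\}.$$
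The expression in braces is bounded by $3e$ in absolute value. Integrating in $s$ and using \eqref{eq:twosided}, we obtain, for every state $\zeta$,
\begin{equation}\label{eq:mean}
\Big|\frac1r\int_1^{1+r}G_p(s,\zeta)\,ds\Big|\le b_p:=\frac{10e}r+r\ell_p,\qquad\text{where }\sum_pb_p\le21rn.
\end{equation}

Enlarge the probability space by drawing $\theta_1,\dots,\theta_k$ independently and uniformly in $[1,1+r]$, and write $\overline\E_z$ for the joint expectation. Let $\Gc_p$ be generated by $\theta_1,\dots,\theta_p$ and the play up to the state $\zeta_{p+1}$. Then $\theta_p$ is independent of $\Gc_{p-1}$. If $Y_p$ is $\Gc_p$-measurable and $|Y_p|\le\ell_p$, Doob's $L^2$ inequality and $\sum_p\ell_p^2\le2r^2n^2$ give
\begin{equation}\label{eq:doob}
\overline\E_z\max_{q\le k}\Big|\sum_{p\le q}Y_p\Big|\le\sum_p\overline\E_z\big|\overline\E_z[Y_p\,|\,\Gc_{p-1}]\big|+3rn.
\end{equation}
With $Y_p=G_p$ and \eqref{eq:mean}, this shows that
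$$\overline\E_z[M]\le24rn,\qquad\text{where }M:=\max_{q\le k}\Big|\sum_{p\le q}G_p\Big|.$$

(iii) \emph{The expected payoffs.} For $p\le q<k$, write
$$G_p+(c_p-c_q)H_p=\frac{c_q}{c_p}\,G_p+\Big(1-\frac{c_q}{c_p}\Big)(G_p+c_pH_p).$$
The weights $c_q/c_p$ lie in $[0,1]$ and increase with $p$. By Abel summation, the sum over $p\le q$ of the first terms is at most $2M$ in absolute value. By \eqref{eq:twosided}, that of the second terms is at most $4ke+rn\le9rn$. The latter bound also covers $q=k$. An incomplete block adds at most $2rn$. Hence \eqref{eq:parts} yields
$$\max_{m\le n}\Big|\E_{z,\sigma^\theta,\tau^\theta}\sum_{l\le m}\big(g_l-v(z)\big)\Big|\le2\,\E_{z,\sigma^\theta,\tau^\theta}[M]+11rn.$$
The mean of the right-hand side over $\theta$ is at most $59rn$.

(iv) \emph{The realized payoffs.} Fix $\theta$ and $m\in B_p$, and let $s:=t_p-m+1$. Lemma \ref{lem:smooth}(i)--(ii), applied to the part of the block that precedes stage $m$, gives
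$$(\theta_pc_p+s)\,\big|\E[v(z_m)\,|\,\Hc_p]-v(\zeta_p)\big|\le7e+\ell_p\le9r^2n.$$
Thus the conditional mean of $v(z_m)$ is within $9r$ of $v(\zeta_p)$ when $c_p\ge rn$. The blocks with $c_p<rn$ have total length at most $3rn$.

Now take $Y_p:=\sum_{m\in B_p}(g_m-v(z_m))$ in \eqref{eq:doob}. By the above and \eqref{eq:mean}, the sum on the right-hand side is at most $(21+9+3)rn$. Adding $3rn$ for the martingale term and $2rn$ for an incomplete block, we get
$$\overline\E_z\max_{m\le n}\Big|\sum_{l\le m}\big(g_l-v(z_l)\big)\Big|\le38rn.$$

(v) By (iii) and (iv), for each $z$, the integrand in Theorem \ref{thm:markov} evaluated at $(\sigma^\theta,\tau^\theta)$ has mean at most $97rn$ over $\theta$. By Fubini's theorem, some fixed $\theta$ satisfies the required bound. By (i), the corresponding strategies are $10r$-optimal at every state. \qed

\subsection{Two examples}

Theorem \ref{thm:main} allows one strategy to be exactly optimal. The first example shows that this cannot be required of both. Its choice of absorbing payoffs is adapted from an example in \cite{SVV}.

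\begin{Example}
For each even $N$, let $f_m:=3/4$ for $m\le N/2$ and $f_m:=1/4$ for $N/2<m\le N$. Let $a_m$ be the average of $f_m,\dots,f_N$. At the state $(N,m)$, each player either continues or quits. If both continue, the payoff is $f_m$ and the next state is $(N,m+1)$, where $(N,N+1)$ is absorbing with payoff $1/4$. Otherwise, the current payoff and all later ones are equal to
$$a_m-\tfrac1{4N}\ \text{ if only Player 1 quits},\qquad a_m+\tfrac1{4N}\ \text{ if only Player 2 quits},$$
and to $a_m$ if both quit.

Quitting at once shows that $|v_n(N,m)-a_m|\le1/(4N)$ for all $n$. For each fixed $N$ the game is finite, so its values converge. The union of these games over $N$ is therefore regular.

In the $N$-stage game at $(N,1)$, each player guarantees $1/2$ by always continuing. A player who quits with positive probability against this strategy does strictly worse. Hence nobody quits under any optimal pair. The average payoff is then $3/4$ in the first half of the game and $1/4$ in the second.
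\end{Example}

The second example is classical, see \cite{LS} for examples of this type. It shows that pointwise convergence of the values is not enough, even at a fixed initial state.

\begin{Example}
At the initial state, a single player chooses $N\in\N$. The payoff is $0$ for $N$ stages, $1$ for the next $N$ stages, and $0$ afterwards. The values converge to $1/2$ at the initial state and to $0$ elsewhere. An $\eps$-optimal strategy in the $n$-stage game chooses $N\le n/4$ with probability at most $4\eps+o(1)$. At $t=1/4$, the expectation in \eqref{eq:conj} is thus at most $\eps+o(1)$, whereas $t\,v(z)=1/8$.
\end{Example}

\begin{thebibliography}{99}

\bibitem{BK} T.~Bewley and E.~Kohlberg. The asymptotic theory of stochastic games. \emph{Math. Oper. Res.}, 1, 1976.

\bibitem{BDT} B.~Bouchard, S.~Deng and X.~Tan. Super-replication with proportional transaction cost under model uncertainty. \emph{Math. Finance}, 29, 2019. arXiv:1707.09158.

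\bibitem{COZ} O.~Catoni, M.~Oliu-Barton and B.~Ziliotto. Constant payoff in zero-sum stochastic games. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.

\bibitem{CLSZ} K.~Chatterjee, D.~Lurie, R.~Saona and B.~Ziliotto. Approximating the uniform value in hidden stochastic games with Doeblin condition. arXiv:2602.06480, 2026.

\bibitem{LR} R.~Laraki and J.~Renault. Acyclic gambling games. \emph{Math. Oper. Res.}, 45, 2020. arXiv:1702.06866.

\bibitem{LS} E.~Lehrer and S.~Sorin. A uniform Tauberian theorem in dynamic programming. \emph{Math. Oper. Res.}, 17, 1992.

\bibitem{MN} J.-F.~Mertens and A.~Neyman. Stochastic games. \emph{Internat. J. Game Theory}, 10, 1981.

\bibitem{MSZ} J.-F.~Mertens, S.~Sorin and S.~Zamir. \emph{Repeated Games}. Cambridge University Press, 2015.

\bibitem{MZ} J.-F.~Mertens and S.~Zamir. The value of two-person zero-sum repeated games with lack of information on both sides. \emph{Internat. J. Game Theory}, 1, 1971.

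\bibitem{Mills} H.~D.~Mills. Marginal values of matrix games and linear programs. In \emph{Linear Inequalities and Related Systems}. Princeton University Press, 1956.

\bibitem{OB} M.~Oliu-Barton. Weighted-average stochastic games with constant payoff. \emph{Operational Research}, 22, 2022.

\bibitem{RZ} T.~Ragel and B.~Ziliotto. Constant payoff property in zero-sum stochastic games with a finite horizon. Preprint, 2024.

\bibitem{Renault} J.~Renault. The value of Markov chain games with lack of information on one side. \emph{Math. Oper. Res.}, 31, 2006.

\bibitem{SVV} S.~Sorin, X.~Venel and G.~Vigeral. Asymptotic properties of optimal trajectories in dynamic programming. \emph{Sankhy\=a A}, 72, 2010.

\bibitem{SV} S.~Sorin and G.~Vigeral. Limit optimal trajectories in zero-sum stochastic games. \emph{Dyn. Games Appl.}, 10, 2020.

\bibitem{Z18} B.~Ziliotto. Tauberian theorems for general iterations of operators: applications to zero-sum stochastic games. \emph{Games Econom. Behav.}, 108, 2018.

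\bibitem{Z21} B.~Ziliotto. Mertens conjectures in absorbing games with incomplete information. arXiv:2106.09405, 2021.

\end{thebibliography}

\end{document}
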